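\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\TV}{\mathrm{TV}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Mtd}{k_{\mathrm{DA}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\smax}{\sigma_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Sharp convergence bounds for data augmentation algorithms in Bayesian lasso models}
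\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the spectral gap of the data augmentation algorithm for Bayesian lasso models with log-concave likelihoods, improving a theorem of Cui and Qin.
The new bound does not involve the number $p$ of penalized coefficients.
Let $n$ be the sample size, and let $L$ be the squared operator norm of the covariate matrix divided by the squared penalty parameter.
For the probit, logistic, and heteroskedastic Gaussian models, the worst-case inverse spectral gaps are of exact order $n^2L$, $n^{3/2}L^{1/2}$, and $n$, provided that $L$ is at least of order $(\log n)^2/n$ and the remaining quantities have their usual scale.
The mixing times from a feasible initialization obey the same upper bounds, up to logarithmic factors.
In the regime where the previous mixing time bounds were $(n+p)^3(pn^{1-c}+n)$ for the first two models and $n(n+p)^3(pn^{1-c}+n)$ for the third, we obtain $pn^{3-2c}$, $p^{1/2}n^{2-c}$, and $n$.
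\end{abstract}

\section{Introduction}

The Bayesian counterpart of the lasso \cite{tibshirani} gives the regression coefficients independent Laplace priors \cite{park}.
With $\ell$ the negative log-likelihood and $\lambda$ the penalty parameter, the posterior density is
\[
\pi(\beta) \propto \exp[-\ell(\beta) - \lambda\|\beta\|_1].
\]
It is usually sampled by a data augmentation algorithm that attaches a latent scale to each of the $p$ coefficients and, when needed, a latent variable to each of the $n$ observations.
This paper asks how slowly the algorithm can converge when $\ell$ is convex.
We prove a generic bound, and we find the worst-case order of the spectral gap for probit, logistic, and heteroskedastic Gaussian regression.

For homoskedastic Gaussian regression, geometric ergodicity was proved in \cite{khare}.
Lee and Zhang \cite{lee} showed that $p^2(n+p)^2$ iterations suffice from a warm start, up to logarithms.
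With normal priors in place of Laplace priors, the probit and logistic samplers of \cite{albert,polson} are well understood; see \cite{lee,ascolaniprobit} for upper bounds and \cite{johndrow,ascolaniprobit} for lower bounds.

The closest work is that of Cui and Qin \cite{cui}, whose setting we adopt.
They combined a close coupling condition with an isoperimetric inequality.
When $\lambda = \Omega(n^c)$ and the squared operator norm of the design is $O(pn)$, their mixing time bounds are those in the middle column below.
We know of no better ones.
Logarithmic factors are omitted.
\begin{center}
\begin{tabular}{lcc}
\hline
Model & Cui and Qin \cite{cui} & Corollary \ref{cor:scaling} \\
\hline
Probit & $(n+p)^3(pn^{1-c}+n)$ & $pn^{3-2c}$ \\
Logistic & $(n+p)^3(pn^{1-c}+n)$ & $p^{1/2}n^{2-c}$ \\
Heteroskedastic Gaussian & $n(n+p)^3(pn^{1-c}+n)$ & $n$ \\
\hline
\end{tabular}
\end{center}
We also construct data sets on which the orders in the last column are attained, even from a warm start.

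The main obstacle is that the latent scale of $\beta_j$ carries Fisher information $\lambda/|\beta_j|$ about $\beta_j$.
This is unbounded near zero, and a worst-case close coupling therefore loses a factor of~$p$.
We show that all but $O(n)$ of the latent scales can be replaced by Gaussian observations at constant cost.
This step uses the approximate tensorization theorem of Ascolani, Lavenant and Zanella \cite{alz}.
The remaining singularities are absorbed by a weighted Poincar\'e inequality, in which the kink of the $L^1$ penalty is spread out into curvature.
We repeatedly condition on auxiliary Gaussian observations, a device taken from localization schemes and spectral gap decompositions \cite{cheneldan,qin}.
Unweighted Poincar\'e inequalities for log-concave perturbations of Laplace measures were studied in \cite{barthe,cattiaux}.

One step uses the recent proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{bkl}; see also \cite{bk}.
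If the earlier bound of Klartag \cite{klartag} is used there instead, our spectral gap bounds lose one logarithm of the dimension.

Section \ref{sec:da} describes the model and the algorithm.
Section \ref{sec:convergence} states the results, and Section \ref{sec:proof} proves the bounds on the spectral gap.
The appendices contain two technical lemmas, the mixing time argument, and the slowly mixing examples.

\section{Data Augmentation Algorithm for Bayesian Lasso} \label{sec:da}

\subsection{Bayesian lasso regression}

The model has $d \geq 0$ coefficients with $\mathrm{N}(0,\theta^{-2})$ priors and $p \geq 1$ coefficients with $\mathrm{Laplace}(\lambda)$ priors, all independent.
We multiply the first group by $\theta$ and the second by $\lambda$, which has no effect on convergence rates.
The rescaled parameter is $u = (\alpha,\beta) \in \R^d\times\R^p$, and its prior density is
\[
\mu(u) \propto \exp(-\|\alpha\|_2^2/2 - \|\beta\|_1).
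\]
Fix the data $y$, and let $\ell(u)$ be the negative log-likelihood up to an additive constant.
The posterior density is
\[
\pi(u) \propto e^{-V(u)}, \qquad V(u) = \ell(u) + \|\alpha\|_2^2/2 + \|\beta\|_1 .
\]
Its covariance matrix is denoted by $\Sigma$.

\subsection{Data augmentation algorithm}

For $b\in\R$, define the probability density
\[
m_b(t) = (2\pi t)^{-1/2}\exp\left(|b| - \frac{b^2}{2t} - \frac t2\right), \qquad t>0.
\]
If $\tau\sim m_b$, then $1/\tau \sim \mathrm{InvGaussian}(1/|b|,1)$.
Hence $E\tau = 1+|b|$, and $\Var(b/\tau) = 1/|b|$ for $b \neq 0$.
Since $m_b/m_0$ is nondecreasing, $m_b$ stochastically dominates $m_0$, which is the $\chi^2_1$ density.
In particular,
\begin{equation} \label{ine:smallball}
P(\tau \leq \delta^2) \leq \delta \quad \text{for all } \delta>0 \text{ and } b \in \R.
\end{equation}

Let $g(\cdot\mid u,y)$ be the conditional density of a further latent variable $Z$.
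Consider the joint distribution under which $u\sim\pi$ and, given $u$, the variables $Z\sim g(\cdot\mid u,y)$ and $\tau_j\sim m_{\beta_j}$, $j=1,\dots,p$, are independent.
One iteration of the algorithm from the state $u$ consists of two steps:
\begin{enumerate}
\item Draw $(Z,\tau)$ from its conditional distribution given $u$.
\item Draw the new state from the conditional distribution of $u$ given $(Z,\tau)$.
\end{enumerate}
This is Algorithm 1 of \cite{cui}.
Its transition density $\Mtd$ is reversible with respect to $\pi$ and positive semi-definite \cite{liu}.

\subsection{Special cases} \label{ssec:special}

Let $d=1$, and let $x_1,\dots,x_n\in\R^p$ be covariates.
The linear predictors are $\eta_i = \alpha/\theta + x_i^\top\beta/\lambda$.
Write $\eta = \tilde X u$, and let $X_0$ be the $n\times p$ matrix with rows $x_i^\top/\lambda$.
In each of the following models, $Z_1,\dots,Z_n$ are independent given $u$.

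{\it Probit lasso} \cite{albert}:
Here $y_i\in\{0,1\}$ and $\ell = -\sum_i\log\Phi((2y_i-1)\eta_i)$.
The variable $Z_i$ is $\mathrm{N}(\eta_i,1)$, conditioned to have the sign of $2y_i-1$.

{\it Logistic lasso} \cite{polson}:
Here $y_i\in\{0,1\}$ and $\ell = \sum_i[\log(1+e^{\eta_i}) - y_i\eta_i]$.
The variable $Z_i$ has the P\'olya-Gamma density $\cosh(\eta_i/2)e^{-z\eta_i^2/2}f_{\mathrm{PG}}(z)$, where $f_{\mathrm{PG}}$ is the $\mathrm{PG}(1,0)$ density.

{\it Heteroskedastic Gaussian lasso}:
Here $y_i\in\R$ is normal with mean $\eta_i$ and precision $Z_i\sim\mathrm{InvGamma}(1,\gamma^2/2)$.
Integrating out $Z$ gives $\ell = \gamma\sum_i|y_i-\eta_i|$.
Given $u$ and $y$, the variable $\gamma^2/Z_i$ has density $m_b$ with $b = \gamma(y_i-\eta_i)$.

In all three models $\ell\geq0$, and $u$ is normal given $(Z,\tau)$.
With $T = \diag(1,\tau_1,\dots,\tau_p)$, its precision matrix is $\tilde X^\top\tilde X + T^{-1}$ in the probit model, and $\tilde X^\top\diag(Z)\tilde X+T^{-1}$ in the other two.

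\section{Convergence Bounds} \label{sec:convergence}

\subsection{Preliminaries}

We write $a\lesssim b$ if $a\leq Cb$ for a universal constant $C$, whose value may change from line to line.
The largest eigenvalue of a matrix is $\smax(\cdot)$.
Unless indicated otherwise, expectations and $L^q$ norms are taken with $u\sim\pi$.

For a random element $W$ defined jointly with $u$, let
\[
\cE_W(\varphi) = E\Var(\varphi(u)\mid W).
\]
The Dirichlet form of $\Mtd$ is $\cE = \cE_{(Z,\tau)}$, and $\Gap(\Mtd) = \inf_\varphi \cE(\varphi)/\Var\varphi$.
For every initial density $\omega$, it follows from \cite[Theorem 2.1]{roberts} that
\begin{equation} \label{ine:geo}
\|\omega\Mtd^t - \pi\|_{\TV} \leq \tfrac12\|\omega/\pi-1\|_{L^2}\,\rho^t, \qquad \rho = 1-\Gap(\Mtd).
\end{equation}
The mixing time $t(\omega,\bar\epsilon)$ is the first $t$ at which the left side is at most $\bar\epsilon \in (0,1)$.

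\subsection{Generic convergence bound}

We use two conditions.
\begin{itemize}
\item[(B1)] There are $\epsilon\in(0,1]$ and a positive semi-definite matrix $J$ such that
\[
\|g(\cdot\mid u,y)-g(\cdot\mid u',y)\|_{\TV}\leq1-\epsilon \quad\text{whenever } (u-u')^\top J(u-u')<1.
\]
\item[(B2)] The function $\ell$ is finite, convex, and bounded below.
\end{itemize}
Let $\cN\subset\R^p$ be a subspace such that $\ell$ is invariant under translations by $\{0\}\times\cN$ and $J$ vanishes on $\{0\}\times\cN$.
Let $r$ be its codimension.
One can always take $r=p$.
In Section \ref{ssec:special} one can take $\cN=\ker X_0$, so that $r\leq\min\{n,p\}$.
Define
\[
D = \log\sup_u\frac{\pi(u)}{\mu(u)}, \qquad \Delta = \min V-\inf\ell, \qquad K = 1+r+\min\{D,\ d+\Delta\}.
\]
Note that $\Delta\leq\ell(0)-\inf\ell$.

\begin{theorem} \label{thm:main}
Under (B1) and (B2),
\begin{equation} \label{ine:main}
\Gap(\Mtd)^{-1} \lesssim \epsilon^{-2}\left[K+\smax(J\Sigma)\right].
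\end{equation}
Moreover, for a universal constant $C$,
\begin{equation} \label{ine:Sigma}
\Sigma\preceq C\diag\left(I_d,\ \min\{K,1+D\}^2I_p\right).
\end{equation}
\end{theorem}

Theorem 3.1 of \cite{cui} bounds $\Gap(\Mtd)^{-1}$ by a multiple of $\epsilon^{-2}\delta^{-2}\max\{1,\theta^{-2}\}(1+D)^2$.
Its hypotheses imply (B2), and they imply (B1) with $J=\delta^{-2}\diag(\theta^{-2}I_d,I_p)$.
They also force $\delta^{-2}\geq4p$.
For this $J$, Theorem \ref{thm:main} gives
\[
\Gap(\Mtd)^{-1}\lesssim\epsilon^{-2}\left\{p+D+\delta^{-2}\left[\theta^{-2}+(1+D)^2\right]\right\}
\]
with no restriction on $\delta$.
It therefore contains that theorem, up to a universal constant.

Theorem \ref{thm:main} also covers the homoskedastic sampler studied in \cite{lee}.
There the error variance $v$ has an $\mathrm{InvGamma}(a,\xi)$ prior, the coefficients are $\mathrm{Laplace}(\lambda/\sqrt v)$, and the data are centered.
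Suppose that $\xi>0$ and $n\geq2$, and let $\beta$ be the coefficient vector multiplied by $\lambda/\sqrt v$.
The latent scales depend on the state only through $\beta$.
By fact (F2) below, the spectral gap is that of our chain with $d=0$, no $Z$, and
\[
\ell(\beta) = -\log\int_0^\infty s^{n+2a-2}\exp\left(-\|sy-X_0\beta\|_2^2/2-\xi s^2\right)\df s .
\]
This function is convex by Pr\'ekopa's theorem, and dropping the squared norm bounds it below.
Taking $J=0$ gives $\Gap^{-1}\lesssim n+(n+a)\log(1+\|y\|_2^2/\xi)$.
The corresponding factor in \cite{lee} is $p^2(p\log p+n\log n)^2$.

\subsection{Bounds for probit, logistic, and heteroskedastic Gaussian lasso}

For the models of Section \ref{ssec:special}, let
\[
L = \smax(X_0^\top X_0) = \lambda^{-2}\smax\Big(\sum_{i=1}^nx_ix_i^\top\Big), \qquad \Lambda=\smax(\tilde X\Sigma\tilde X^\top).
\]
Thus $\Lambda$ is the top eigenvalue of the posterior covariance of the linear predictor.

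\begin{proposition} \label{pro:gap}
The following hold for all data sets and hyperparameters.
\begin{enumerate}
\item In the probit model, $\Lambda\leq\Gap(\Mtd)^{-1}\lesssim n+\Lambda\lesssim n+n/\theta^2+n^2L$.
\item In the logistic model, $\Gap(\Mtd)^{-1}\lesssim n+\sqrt{n\Lambda}\lesssim n+n/\theta+n^{3/2}L^{1/2}$.
\item In the heteroskedastic Gaussian model, $\Gap(\Mtd)^{-1}\lesssim n+\gamma\|y\|_1$.
\end{enumerate}
\end{proposition}

The third bound is free of the design, of $\lambda$, and of $\theta$.

For a feasible $\omega$, the logarithm of the prefactor in \eqref{ine:geo} can be of order $n$ or larger.
The next result shows that this does not multiply the mixing time.
Set $\gamma=1$ and $K_*=n$ in the two binary models, and $K_*=n+\gamma\|y\|_1$ in the third model.
Then $K\lesssim K_*$.
Define
\[
R_* = \begin{cases} n+n/\theta^2+n^2L & \text{(probit)},\\ n+n/\theta^2+n^{3/2}L^{1/2} & \text{(logistic)},\\ n+\gamma\|y\|_1 & \text{(heteroskedastic Gaussian)},\end{cases}
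\]
and $M=\log[2+K_*+p+\gamma^2(n/\theta^2+L)]$.
Let $\omega_*$ be the density of $u$ generated as follows: draw $\tau_1,\dots,\tau_p$ independently from the exponential distribution with mean 2, and then draw
\[
u\sim\mathrm N\big(0,\ (2\gamma^2\tilde X^\top\tilde X+T^{-1})^{-1}\big).
\]
This costs about as much as one iteration of the algorithm.

\begin{proposition} \label{pro:mixing}
In each of the three models, if $\omega=\omega_*$ or $\omega\leq e^n\pi$, then
\[
t(\omega,\bar\epsilon)\lesssim R_*\left[M^3+\log(1/\bar\epsilon)\right].
\]
\end{proposition}

The assumptions of \cite[Corollary 3.4]{cui} now give the orders announced in the introduction.

\begin{corollary} \label{cor:scaling}
Along a sequence of data sets, suppose that $\lambda=\Omega(n^c)$ with $c\in[0,1]$, $\smax(\sum_ix_ix_i^\top)=O(pn)$, and $\theta=\Omega(1)$.
In the heteroskedastic model, suppose also that $\gamma=O(1)$ and $\|y\|_1=O(n)$.
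Then
\[
t(\omega_*,\bar\epsilon)=O\left\{R\left[\log^3(n+p)+\log(1/\bar\epsilon)\right]\right\},
\]
where $R=pn^{3-2c}$, $p^{1/2}n^{2-c}$, and $n$ in the three models, respectively.
\end{corollary}

\begin{proof}
Apply Proposition \ref{pro:mixing} with $L=O(pn^{1-2c})$ and $M=O(\log(n+p))$.
\end{proof}

Finally, the dependence on $n$ and $L$ cannot be improved.

\begin{proposition} \label{pro:lower}
There is a universal constant $C$ with the following property.
Let $n\geq C$ be a multiple of 6, and let $p\geq2$, $\theta\geq1$, $\lambda>0$, $\gamma=1$, and $L_0\geq C/n$.
For each model, there are a data set with $L\leq L_0$ and $\|y\|_1\leq n$, and a density $\omega\leq2\pi$, such that both $\Gap(\Mtd)^{-1}$ and $t(\omega,1/4)$ are
\begin{enumerate}
\item $\gtrsim n^2L_0$ in the probit model;
\item $\gtrsim n^{3/2}L_0^{1/2}$ in the logistic model if $L_0\geq C(\log n)^2/n$, and $\gtrsim n$ otherwise;
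\item $\gtrsim n$ in the heteroskedastic Gaussian model.
\end{enumerate}
\end{proposition}

In this range of parameters, the worst-case spectral gap is thus known up to universal constants.
The one exception is the logistic model with $nL_0<C(\log n)^2$, where the two bounds differ by at most a factor of order $\log n$.
We do not know the optimal power of $M$ in Proposition \ref{pro:mixing}.
The slow examples are specially constructed, and a particular data set may give much faster convergence.

\section{Proof of Theorem \ref{thm:main} and Proposition \ref{pro:gap}} \label{sec:proof}

\subsection{Latent variables, weighted gradients, and spectral gap}

We use three standard facts about a pair $(u,W)$.
\begin{itemize}
\item[(F1)] Adding a latent variable decreases the form: $\cE_{(W,W')}\leq\cE_W$.
\item[(F2)] One has $\Var\varphi(u)\leq A\,E\Var(\varphi\mid W)$ for all bounded $\varphi$ if and only if $\Var\psi(W)\leq A\,E\Var(\psi\mid u)$ for all bounded $\psi$.
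Both say that the squared maximal correlation is at most $1-1/A$ \cite{liu}.
\item[(F3)] Suppose that the law of $W$ given $u$ is a regular family with Fisher information at most $H(u)\succ0$.
Then $h(u)=E(\psi\mid u)$ satisfies $\nabla h^\top H^{-1}\nabla h\leq\Var(\psi\mid u)$.
This is the Cram\'er--Rao inequality.
\end{itemize}

We also use standard properties of log-concave distributions \cite{bgl,brazitikos}.
Log-concavity and strong log-concavity pass to marginals.
A real log-concave variable $v$ satisfies $Ev^2\lesssim(E|v|)^2$ and $E\exp[|v|/(CE|v|)]\leq2$.
For a density proportional to $e^{-U}$ on $\R^m$, with $U$ finite and convex,
\begin{equation} \label{ine:energy}
EU\leq\min U+m.
\end{equation}
Indeed, $U(u)-U(u_0)\leq(u-u_0)^\top\nabla U(u)$, and the right side has mean $m$.

The next three lemmas are known.

\begin{lemma} \label{lem:coupling} \cite{andrieu}
Let $u$ have density $e^{-U}$, where $U(u)-u^\top Gu/2$ is convex and $G\succ0$.
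Let $\delta \in (0,1]$.
Suppose that the conditional laws of $W$ at $u$ and $u'$ are within $1-\epsilon$ in total variation whenever $(u-u')^\top G(u-u')<\delta^2$.
Then $\Var\varphi\lesssim(\epsilon\delta)^{-2}\cE_W(\varphi)$.
\end{lemma}

This is Theorem 18 of \cite{andrieu} applied to the chain $u\to W\to u'$.
The Cheeger constant in the metric $G$ is at least $\sqrt{2/\pi}$ by the Gaussian isoperimetric comparison \cite[Section 8.5]{bgl}.

\begin{lemma} \label{lem:alz} \cite[Theorem 3.1]{alz}
Let $b$ have density proportional to $\exp[-U_0(b)-\sum_jU_j(b_j)]$, with each $U_j$ convex and $U_0$ of class $C^1$.
Suppose that $U_0(b)-\sum_j\kappa_jb_j^2/2$ is convex, where $\kappa_j>0$, and that $\partial_jU_0$ is $2\kappa_j$-Lipschitz in $b_j$.
Then $\Var h\leq2\sum_jE\Var(h\mid b_{-j})$.
\end{lemma}

The cited theorem is stated for entropy, and linearization gives this form.

\begin{lemma} \label{lem:kls} \cite[Theorem 1.1]{bkl}
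A log-concave distribution with covariance at most the identity satisfies $\Var h\lesssim E\|\nabla h\|_2^2$.
\end{lemma}

Our argument starts by splitting the penalized coordinates into two groups.
The following lemma is proved in Section \ref{ssec:split}, along with \eqref{ine:Sigma}.
Let $e_1,\dots,e_p$ be the standard basis of $\R^p$.

\begin{lemma} \label{lem:split}
Under (B2), there is a partition $\{1,\dots,p\}=\sB\cup\sS$ with the following properties.
\begin{enumerate}
\item[(i)] $\sum_{j\in\sB}(1+E|\beta_j|)\lesssim K$.
\item[(ii)] $E|\beta_j|\lesssim1$ for $j\in\sS$. Also $\smax(\Pi\Sigma)\lesssim K$, where $\Pi$ is the coordinate projection onto $(\alpha,\beta_\sS)$.
\item[(iii)] For $j\in\sS$, the quantity
\[
q_j(\tau_\sB)=\min\Big\{\sum_{k\in\sB}c_k^2/\tau_k:\ e_j-\sum_{k\in\sB}c_ke_k\in\cN\Big\}
\]
is finite, and $E(q_j\mid u)\lesssim1$ for every $u$.
\end{enumerate}
\end{lemma}

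From now on, $W$ is conditionally independent of $\tau$ given $u$, and is one of four latent variables.
Each comes with a matrix $J_0$.
\begin{itemize}
\item[(a)] In the generic model, $W\sim\mathrm N(J_0^{1/2}u,I)$, where $J_0$ is a positive multiple of $J$.
\item[(b)] In the probit model, $W=Z$ and $J_0=\tilde X^\top\tilde X$.
\item[(c)] In the logistic model, $W=Z$ and $J_0=0$.
\item[(d)] In the heteroskedastic model, $W=Z$ and $J_0=0$.
\end{itemize}
In (b)--(d) we take $\cN=\ker X_0$.
In every case, the density of $u$ given $W$ is proportional to $e^{-\ell_W}\mu$, where $\ell_W$ is finite, convex, and invariant under translations by $\{0\}\times\cN$.

We next list some affine functions $v_k(u)$, indexed by two disjoint sets $\sL$ and $\sP$.
Those indexed by $\sL$ are the coordinates $\beta_j$, $j\in\sB$, together with the $n$ functions $\gamma(y_i-\eta_i)$ in case (d).
Each of them has a latent scale with conditional density $m_{v_k(u)}$, which we call $\tau_k$.
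Those indexed by $\sP$ are $\eta_1,\dots,\eta_n$ in case (c); in the other cases $\sP$ is empty.
By construction,
\begin{equation} \label{eq:convex}
V-\sum_{k\in\sL}|v_k|-\sum_{k\in\sP}\log(1+e^{v_k}) \quad\text{is convex.}
\end{equation}
Let $b_k=\nabla v_k$.
Let $\delta_k=1/(2|\sL|)$ for $k\in\sL$, and $\delta_k=1$ for $k\in\sP$.
Define
\[
H(u)=\Pi+J_0+\sum_{k\in\sL\cup\sP}\frac{b_kb_k^\top}{|v_k(u)|+\delta_k}, \qquad \Gamma(h)=\nabla h^\top H^{-1}\nabla h .
\]
The matrix $H(u)$ is positive definite.
The two main lemmas are proved in Sections \ref{ssec:gradient} and \ref{ssec:poincare}.

\begin{lemma}[Gradient bound] \label{lem:gradient}
For each bounded $\varphi$, there is a bounded $C^1$ function $h$ such that
\[
E(\varphi-h)^2+E\Gamma(h)\lesssim\cE_{(W,\tau)}(\varphi).
\]
If $\varphi\geq0$, then $h\geq0$ and $\|h\|_{L^q}\leq2\|\varphi\|_{L^q}$ for all $q\geq1$.
\end{lemma}

\begin{lemma}[Weighted Poincar\'e inequality] \label{lem:poincare}
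Choose any $s_k\geq1$ for $k\in\sL\cup\sP$.
Let $G=\Pi+J_0+\sum_kb_kb_k^\top/s_k$ and $R=1+\sum_ks_k+\smax(G\Sigma)$.
Then $\Var h\lesssim R\,E\Gamma(h)$ for every bounded $C^1$ function $h$.
\end{lemma}

For $k\in\sL$, choose $s_k=1+E|v_k|$.
Then $b_k^\top\Sigma b_k/s_k\lesssim s_k$ by log-concavity.
For $k\in\sP$, choose $s_k=1+\sqrt{\Lambda/n}$.
These indices contribute at most $n+2\sqrt{n\Lambda}$ to $R$.
Since $\Var\varphi\leq2\Var h+2E(\varphi-h)^2$, Lemmas \ref{lem:split}--\ref{lem:poincare} yield
\begin{equation} \label{ine:master}
\Var\varphi\lesssim\Big[K+\smax(J_0\Sigma)+\ind_{\mathrm{(c)}}\big(n+\sqrt{n\Lambda}\big)+\ind_{\mathrm{(d)}}(n+E\ell)\Big]\,\cE_{(W,\tau)}(\varphi),
\end{equation}
where the indicators refer to cases (c) and (d).

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove \eqref{ine:main}.
Let $\varrho=1+\smax(J\Sigma)/K$, and use case (a) with $J_0=J/\varrho$.
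Take $W$, $Z$, and $\tau$ independent given $u$.
By \eqref{ine:master}, $\Var\varphi\lesssim K\cE_{(W,\tau)}(\varphi)$.

Now condition on $(W,\tau)$.
The negative log-density of $u$ is then a convex function plus $u^\top Gu/2$, where $G=J/\varrho+\diag(I_d,1/\tau_1,\dots,1/\tau_p)$.
The law of $Z$ given $u$ is still $g(\cdot\mid u,y)$.
By (B1), Lemma \ref{lem:coupling} applies to $(u,Z)$ with $\delta^2=1/\varrho$.
Taking expectations and using (F1),
\[
\cE_{(W,\tau)}(\varphi)\lesssim\epsilon^{-2}\varrho\,\cE_{(W,\tau,Z)}(\varphi)\leq\epsilon^{-2}\varrho\,\cE(\varphi).
\]
Since $K\varrho=K+\smax(J\Sigma)$, this proves \eqref{ine:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:gap}]
Apply \eqref{ine:master} in cases (b)--(d).
In the binary models, $\ell(0)=n\log2$, so $K\lesssim n$, and \eqref{ine:Sigma} gives $\Lambda\lesssim n/\theta^2+n^2L$.
In the third model, $K\lesssim K_*$, and $E\ell\leq\gamma\|y\|_1+1+n$ by Lemma \ref{lem:moment}.
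For the lower bound in the probit model, let $\varphi=w^\top\tilde Xu$ with $\|w\|_2=1$ and $\Var\varphi=\Lambda$.
Then
\[
\Var(\varphi\mid Z,\tau)=w^\top\tilde X(\tilde X^\top\tilde X+T^{-1})^{-1}\tilde X^\top w\leq1. \qedhere
\]
\end{proof}

\subsection{Splitting the coordinates} \label{ssec:split}

\begin{proof}[Proof of Lemma \ref{lem:split} and of \eqref{ine:Sigma}]
We apply Lemma \ref{lem:moment} from Appendix \ref{app:technical} to several seminorms.
Since $E_\mu e^{t\beta_j}=(1-t^2)^{-1}$ for $|t|<1$,
\begin{equation} \label{ine:mgf}
\log E_\mu e^{|a^\top\beta|/2}\lesssim1+\|a\|_2^2 \quad\text{when } \|a\|_\infty\leq1.
\end{equation}
Thus $E|a^\top\beta|\lesssim\min\{K,1+D\}$ for unit vectors $a$.
By log-concavity, $\Var(a^\top\beta)\lesssim\min\{K,1+D\}^2$.
The marginal of $\alpha$ is 1-strongly log-concave, so its covariance is at most $I_d$.
This proves \eqref{ine:Sigma}.

For any set $\sA$ of indices, the seminorm $\frac14\sum_{j\in\sA}|\beta_j|$ gives
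\begin{equation} \label{ine:subset}
\sum_{j\in\sA}E|\beta_j|\leq C_1(K+|\sA|),
\end{equation}
with $C_1$ universal.
Hence $\sB_1=\{j:E|\beta_j|>2C_1\}$ has at most $K$ elements.
Apply Lemma \ref{lem:select} to the columns of an $r\times p$ matrix with kernel $\cN$, and call the resulting set $\sB_0$.
Put $\sB=\sB_0\cup\sB_1$.
Then $|\sB|\lesssim K$, and (i) follows from \eqref{ine:subset}.
Property (iii) follows from Lemma \ref{lem:select} and \eqref{ine:smallball}, since $q_j$ is nonincreasing in each $\tau_k$.

The first part of (ii) holds by the definition of $\sB_1$.
For the second, let $a$ be a unit vector supported on $\sS$.
Write $a=a'+a''$, where $a'$ keeps the entries of absolute value at most $K^{-1/2}$.
The seminorm $\sqrt K|a'^\top\beta|/4$ and \eqref{ine:mgf} give $E|a'^\top\beta|\lesssim\sqrt K$.
The vector $a''$ has at most $K$ nonzero entries, so $E|a''^\top\beta|\lesssim\|a''\|_1\leq\sqrt K$.
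Therefore $\Var(a^\top\beta)\lesssim K$, and (ii) follows.
\end{proof}

\subsection{Gradient bound} \label{ssec:gradient}

\begin{proof}[Proof of Lemma \ref{lem:gradient}]
Let $\kappa_j=1+q_j(\tau_\sB)$.
Given $(u,W,\tau)$, draw $\Xi_j\sim\mathrm N(\beta_j,1/\kappa_j)$ independently for $j\in\sS$.
Put $W'=(W,\tau_\sB,\Xi)$.

{\it Step 1: replacing $\tau_\sS$ by $\Xi$.}
We show that
\begin{equation} \label{ine:replace}
\cE_{W'}(\varphi)\lesssim\cE_{(W',\tau_\sS)}(\varphi)\leq\cE_{(W,\tau)}(\varphi).
\end{equation}
The second inequality is (F1).
For the first, condition on $W'$ throughout this step.
Given $u$, the scales $\tau_j$, $j\in\sS$, are still independent with densities $m_{\beta_j}$.
The density of $\beta_\sS$ is proportional to
\[
\exp\Big\{-F(\beta_\sS)-\sum_{j\in\sS}\frac{\kappa_j(\beta_j-\Xi_j)^2}2-\sum_{j\in\sS}|\beta_j|\Big\},
\]
where $F$ is the convex function
\[
F(\beta_\sS)=-\log\int\exp\Big\{-\ell_W(u)-\frac{\|\alpha\|_2^2}2-\sum_{k\in\sB}\frac{\beta_k^2}{2\tau_k}\Big\}\df\alpha\,\df\beta_\sB .
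\]
Let $(c_k)$ attain the minimum defining $q_j$.
Adding $t$ to $\beta_j$ and subtracting $tc_k$ from each $\beta_k$, $k \in \sB$, leaves $\ell_W$ unchanged.
Hence
\[
F(\beta_\sS+te_j)=\frac{q_jt^2}2-\log\int\exp\Big\{t\sum_{k\in\sB}\frac{c_k\beta_k}{\tau_k}-\ell_W(u)-\frac{\|\alpha\|_2^2}2-\sum_{k\in\sB}\frac{\beta_k^2}{2\tau_k}\Big\}\df\alpha\,\df\beta_\sB .
\]
The logarithm of this integral is smooth and convex in $t$, so $0\leq\partial_j^2F\leq q_j$.
A convex function with partial derivatives everywhere is $C^1$.
Thus Lemma \ref{lem:alz} applies to $\beta_\sS$, with $U_j=|\cdot|$.

Let $\psi(\tau_\sS)$ be bounded.
Put $\bar\psi=E(\psi\mid\beta_\sS)$ and $\psi_j=E(\psi\mid\beta_\sS,\tau_j)$.
Write $\beta_{-j}$ for $\beta_{\sS\setminus\{j\}}$.
The function $\psi_j$ depends only on $(\beta_{-j},\tau_j)$.
Given $\beta_{-j}$, the law of $\beta_j$ is 1-strongly log-concave.
Also, $\|m_b-m_{b'}\|_{\TV}\leq\sqrt{2|b-b'|}$ by \cite[Lemma A.3]{cui}.
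Lemma \ref{lem:coupling} and (F2), applied to the pair $(\beta_j,\tau_j)$, give
\[
\Var(\bar\psi\mid\beta_{-j})\leq\Var(\psi_j\mid\beta_{-j})\lesssim E[\Var(\psi_j\mid\beta_\sS)\mid\beta_{-j}].
\]
Given $\beta_\sS$, the functions $\psi_j-\bar\psi$ are projections of $\psi-\bar\psi$ onto mutually orthogonal subspaces.
Therefore $\sum_j\Var(\psi_j\mid\beta_\sS)\leq\Var(\psi\mid\beta_\sS)$.
Lemma \ref{lem:alz} now gives $\Var\bar\psi\lesssim E\Var(\psi\mid\beta_\sS)$, and so $\Var\psi\lesssim E\Var(\psi\mid u)$.
Applying (F2) to $(u,\tau_\sS)$ and then averaging over $W'$ proves \eqref{ine:replace}.

{\it Step 2: truncating the remaining scales.}
By \eqref{ine:smallball}, the event $\{\tau_k>\delta_k^2\text{ for all }k\in\sL\}$ has probability at least $1/2$ given any $u$.
Let $P'$ be the law under which $u\sim\pi$ and, given $u$, the variable $W'$ is conditioned on this event.
Then $P'\leq2P$, where $P$ is the original law.
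Put $\psi=E(\varphi\mid W')$ and $h(u)=E'(\psi\mid u)$.
Then
\begin{equation} \label{ine:truncate}
E(\varphi-h)^2+E\Var'(\psi\mid u)=E'(\varphi-\psi)^2\leq2\cE_{W'}(\varphi).
\end{equation}
If $\varphi\geq0$, then $0\leq h\leq2E(\psi\mid u)$, which gives the bounds on $\|h\|_{L^q}$.

Under $P'$, the law of $W'$ given $u$ is built from exponential families with parameters smooth in $u$, and each $\kappa_j$ is bounded.
Thus the family is regular and $h$ is $C^1$.
Its Fisher information is the sum of the following contributions.
\begin{itemize}
\item For $k\in\sL$, the scale $\tau_k$ contributes $\Var'(v_k/\tau_k\mid u)\,b_kb_k^\top$.
The variance is at most $2/|v_k|$.
If $|v_k|\leq\delta_k$, it is also at most $Cv_k^2\int_{\delta_k^2}^\infty t^{-5/2}\df t\lesssim1/\delta_k$.
\item The variable $\Xi_j$ contributes $E'(\kappa_j\mid u)\lesssim1$ in the coordinate $\beta_j$, by Lemma \ref{lem:split}(iii).
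\item In case (a), $W$ contributes $J_0$.
In case (b) it contributes at most $J_0$, since a unit normal truncated to a half-line has variance at most 1.
\item In case (c), $Z_i$ has information $\eta_i^2\Var(Z_i\mid u)$ about $\eta_i$.
Differentiating the normalizing constant twice gives
\[
E(Z_i\mid u)-\eta_i^2\Var(Z_i\mid u)=\frac{\df^2}{\df\eta_i^2}\log\cosh(\eta_i/2)\geq0 .
\]
So the information is at most $E(Z_i\mid u)=\tanh(\eta_i/2)/(2\eta_i)\lesssim1/(|\eta_i|+1)$.
\end{itemize}
The total is at most $CH(u)$.
By (F3), $\Gamma(h)\lesssim\Var'(\psi\mid u)$.
Combining this with \eqref{ine:replace} and \eqref{ine:truncate} completes the proof.
\end{proof}

\subsection{Weighted Poincar\'e inequality} \label{ssec:poincare}

\begin{proof}[Proof of Lemma \ref{lem:poincare}]
Let $u^*=(G/R)^{1/2}u$, and let $\Xi\sim\mathrm N(u^*,I)$ given $u$.
The vector $u^*$ is log-concave with covariance at most $I$.
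By Lemma \ref{lem:kls} and (F3), $\Var E(\psi\mid u)\lesssim E\Var(\psi\mid u)$ for bounded $\psi(\Xi)$.
So (F2) gives
\begin{equation} \label{ine:conserve}
\Var h\lesssim E\Var(h\mid\Xi).
\end{equation}
This is the known passage from a Poincar\'e inequality to the maximal correlation of a Gaussian channel; see, e.g., \cite[Theorem 2.3]{chenliu}.
It is our only use of Lemma \ref{lem:kls}.

Given $\Xi$, the density of $u$ is $e^{-U}$, where $U$ equals $V+u^\top Gu/(2R)$ plus an affine function.
We modify $U$ by a bounded function.
Let $a_k=\log(1+s_k/\delta_k)$, and define
\[
w_k(t)=\int_{\min\{|t|,s_k\}}^{s_k}\log\frac{s_k+\delta_k}{x+\delta_k}\,\df x-\ind(k\in\sP)\,\frac{a_k}2(1-|t|)_+^2 .
\]
The integral lies between 0 and $\int_0^{s_k}\log(s_k/x)\,\df x=s_k$, and $a_k \leq s_k$ for $k \in \sP$.
So $|w_k|\leq s_k$.
In the sense of distributions,
\[
w_k''(t)=\frac{\ind(|t|<s_k)}{|t|+\delta_k}-\begin{cases}a_k\,(|t|)''&k\in\sL,\\ a_k\ind(|t|<1)&k\in\sP.\end{cases}
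\]
Since $s_k\leq R$ and $1/\delta_k\leq2R$, there is a universal $c_0\in(0,1]$ with $c_0a_k/R\leq1/6$ for all $k$.
Let
\[
\hat U=U+\frac{c_0}R\sum_kw_k(v_k), \qquad\text{so that}\quad |\hat U-U|\leq1 .
\]
The second derivative of $\log(1+e^t)$ exceeds $1/6$ on $[-1,1]$.
By \eqref{eq:convex}, the negative terms in the $w_k''$ are therefore absorbed by $V$, and
\[
\nabla^2\hat U\succeq\frac GR+\frac{c_0}R\sum_k\frac{\ind(|v_k|<s_k)}{|v_k|+\delta_k}\,b_kb_k^\top\succeq\frac{c_0}RH .
\]
The last step uses $1/(|v_k|+\delta_k)\leq1/s_k$ when $|v_k|\geq s_k$.

The Brascamp--Lieb inequality \cite{brascamp} states that $\Var h\leq E\,\nabla h^\top(\nabla^2\hat U)^{-1}\nabla h$ under the density proportional to $e^{-\hat U}$, for smooth strictly convex $\hat U$.
We apply it to mollifications of $\hat U$ and pass to the limit.
This is justified because $H(u')\succeq(1-o(1))H(u)$ uniformly as $\|u-u'\|_2\to0$.
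We obtain $\Var h\leq(R/c_0)E\Gamma(h)$ under that density.
It is within a factor $e^2$ of $e^{-U}$, so $\Var(h\mid\Xi)\lesssim R\,E(\Gamma(h)\mid\Xi)$.
Now use \eqref{ine:conserve}.
\end{proof}

\appendix

\section{Technical Lemmas} \label{app:technical}

The first lemma controls posterior moments through low-dimensional marginals.

\begin{lemma} \label{lem:moment}
Assume (B2).
Then $E\ell\leq\min V+d+r$.
If $\Psi$ is a seminorm on $\R^p$ whose kernel has codimension $k$, then
\[
E\Psi(\beta)\lesssim\min\{D,\ d+\Delta+r+k\}+\log E_\mu e^{2\Psi(\beta)}.
\]
In particular, the minimum may be replaced by $K+k$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $2E\Psi\leq\log Ee^{2\Psi}\leq D+\log E_\mu e^{2\Psi}$.

For the other bounds, let $Q$ be the orthogonal projection onto $(\cN\cap\ker\Psi)^\perp$.
This space has dimension $m\leq r+k$.
Both $\ell$ and $\Psi$ depend on $\beta$ only through $b=Q\beta$.
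Under $\mu$, the density $f$ of $b$ is even and log-concave, so $F=\log(f(0)/f)$ is convex and nonnegative.
Translating the integral that defines $f$ shows that $F(Q\beta)\leq\|\beta\|_1$.
Under $\pi$, the density of $(\alpha,b)$ is proportional to $e^{-U}$, where $U=\ell+\|\alpha\|_2^2/2+F$.
Since $\min U\leq\min V$, \eqref{ine:energy} gives
\[
E\ell+EF\leq\min V+d+m .
\]
Taking $\Psi=0$ proves the first assertion.
In general, $EF\leq\Delta+d+m$.

Log-concavity and $f\leq f(0)$ give $f((b+b')/2)\geq e^{-F(b)/2}f(b')$.
Hence, for every $b$,
\[
E_\mu e^{2\Psi}=2^{-m}\int e^{\Psi(b+b')}f\Big(\frac{b+b'}2\Big)\df b'\geq2^{-m}e^{-F(b)/2}\int e^{\Psi(b+b')}f(b')\,\df b' .
\]
The last integral is at least $e^{\Psi(b)}$ by Jensen's inequality.
So $\Psi(b)\leq F(b)/2+m\log2+\log E_\mu e^{2\Psi}$, and it remains to take expectations.
\end{proof}

The second lemma finds $O(r)$ columns that represent all the others cheaply, even after random reweighting.

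\begin{lemma} \label{lem:select}
Let $a_1,\dots,a_p\in\R^r$, and let $w_1,\dots,w_p$ be squares of independent uniform variables on $(0,1)$.
For $j\notin\sA$, let
\[
q_{j,\sA}=\inf\Big\{\sum_{k\in\sA}c_k^2/w_k:\ \sum_{k\in\sA}c_ka_k=a_j\Big\}\in[0,\infty].
\]
There is a set $\sB_0$ with $|\sB_0|\lesssim r$ such that $Eq_{j,\sB_0}\lesssim1$ for all $j\notin\sB_0$.
\end{lemma}

\begin{proof}
Discard the zero vectors.
If at most $2r$ vectors remain, take them all.
Otherwise, we first find $\sA$ with $|\sA|=2r$ such that
\begin{equation} \label{ine:fractional}
Eq_{j,\sA}^{1/N}\lesssim1 \quad\text{for all } j\notin\sA,
\end{equation}
where $N$ is a universal positive integer.

For $\xi>0$, let $S_\sA=\xi I_r+\sum_{k\in\sA}w_ka_ka_k^\top$ and $Q_{j,\sA}=a_j^\top S_\sA^{-1}a_j$.
Then
\[
Q_{j,\sA}=\min_c\Big\{\sum_{k\in\sA}c_k^2/w_k+\xi^{-1}\Big\|a_j-\sum_{k\in\sA}c_ka_k\Big\|_2^2\Big\}\uparrow q_{j,\sA} \quad\text{as } \xi\downarrow0 .
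\]
Changing each $\log w_k$ by at most $t$ changes $\log Q_{j,\sA}$ by at most $t$.
So $\log Q_{j,\sA}$ and $\log(w_jQ_{j,\sA})$ are 4-Lipschitz functions of the independent standard exponential variables $-\frac12\log w_k$.
The product exponential measure has Poincar\'e constant 4, and hence dimension-free exponential concentration \cite[Section 4.4]{bgl}.
Thus each such function $Y$ satisfies
\begin{equation} \label{ine:conc}
E\exp(|Y-EY|/N)\leq2
\end{equation}
for a universal integer $N$.

Choose $\sA$ to maximize $F(\sA)=E\log\det S_\sA$ among sets of size $2r$.
Fix $j\notin\sA$ and put $\sA'=\sA\cup\{j\}$.
For $k\in\sA'$, let $Y_k=\log(w_kQ_{k,\sA'\setminus\{k\}})$.
The rank-one update formulas give
\[
F(\sA')-F(\sA'\setminus\{k\})=E\log(1+e^{Y_k}), \qquad \sum_{k\in\sA'}\frac{e^{Y_k}}{1+e^{Y_k}}=\sum_{k\in\sA'}w_ka_k^\top S_{\sA'}^{-1}a_k\leq r .
\]
So some $k\in\sA'$ has $E[e^{Y_k}/(1+e^{Y_k})]\leq1/2$.
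By \eqref{ine:conc}, this forces $EY_k\leq C$, and then $E\log(1+e^{Y_k})\leq C$.
By the maximality of $\sA$,
\[
EY_j\leq F(\sA')-F(\sA)\leq F(\sA')-F(\sA'\setminus\{k\})\leq C .
\]
Since $E\log w_j=-2$, another use of \eqref{ine:conc} gives $EQ_{j,\sA}^{1/N}\lesssim1$.
Let $\xi\downarrow0$ along a sequence on which $\sA$ is constant.
Monotone convergence proves \eqref{ine:fractional}.

Remove $\sA$ and repeat, obtaining disjoint sets $\sA_1,\dots,\sA_N$ with union $\sB_0$.
If the indices run out, let $\sB_0$ contain all of them.
For $j\notin\sB_0$, we have $q_{j,\sB_0}\leq\prod_{l=1}^Nq_{j,\sA_l}^{1/N}$.
The factors are independent, so \eqref{ine:fractional} completes the proof.
\end{proof}

\section{Technical Proofs} \label{app:proofs}

\subsection{Proof of Proposition \ref{pro:mixing}}

We work in cases (b)--(d) of Section \ref{sec:proof}.
The plan is to replace Lemma \ref{lem:poincare} by a logarithmic Sobolev inequality on a convex set of very high probability.

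\begin{lemma} \label{lem:initial}
There is a universal $C_0\geq1$ such that, with $\bar D=C_0K_*M$, one has $\pi\leq e^{\bar D-\ell}\mu$ and $\|\omega_*/\pi\|_{L^4}\leq e^{\bar D}$.
\end{lemma}

\begin{proof}
In all three models, $0\leq\ell(u)\leq2K_*+\gamma^2\|\tilde Xu\|_2^2$.
Under the prior, $u\sim\mathrm N(0,T)$ given $\tau$, and the $\tau_j$ are independent exponentials with mean 2.
Let $\zeta=\det(I_n+2\gamma^2\tilde XT\tilde X^\top)$.
Then
\[
\omega_*(u)=\mu(u)\,e^{-\gamma^2\|\tilde Xu\|_2^2}E_\mu(\zeta^{1/2}\mid u), \qquad 1\geq E_\mu e^{-\ell}\geq e^{-2K_*}E_\mu\zeta^{-1/2}\geq e^{-2K_*}(E_\mu\zeta^2)^{-1/4}.
\]
It follows that $\omega_*/\pi\leq e^{2K_*}E_\mu(\zeta^{1/2}\mid u)$, and $\|\omega_*/\pi\|_{L^4}^4\leq e^{8K_*}E_\mu\zeta^2/E_\mu e^{-\ell}$.
So it suffices to show $\log E_\mu\zeta^2\lesssim nM$.
Now $\zeta\leq[1+2\gamma^2\mathrm{tr}(\tilde XT\tilde X^\top)/n]^n$ and $(E_\mu\tau_j^{2n})^{1/(2n)}\leq4n$.
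Minkowski's inequality gives $E_\mu\zeta^2\leq[1+8\gamma^2(n/\theta^2+nL)]^{2n}$, as needed.
\end{proof}

Let $\sC$ be the convex set on which
\[
\sum_{j=1}^p(|\beta_j|-M)_+\leq C_2\bar D, \qquad \sum_{k\in\sL}|v_k|\leq C_2\bar D, \qquad \|X_0\beta\|_2\leq C_2\sqrt L\,\bar D .
\]
For a large universal $C_2$, we have $\pi(\sC^c)\leq e^{-4\bar D}$.
This follows from $\pi\leq e^{\bar D-\ell}\mu$, Markov's inequality, and the following estimates.
For the first constraint, $E_\mu\exp[\frac12\sum_j(|\beta_j|-M)_+]=(1+e^{-M})^p\leq e$.
For the second, $E_\mu\exp(\frac12\sum_{j\in\sB}|\beta_j|)=2^{|\sB|}$ and $\pi(\ell>t)\leq e^{\bar D-t}$.
For the third, use \eqref{ine:mgf} and a $1/2$-net of the unit sphere of $\R^n$ with at most $5^n$ points.

Let $\pi_\sC\leq2\pi$ be the posterior conditioned on $\sC$, with expectation $E_\sC$.
Let $\bar R=C_3R_*M^2$, where $C_3$ is a large universal constant.

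\begin{lemma} \label{lem:lsi}
If $h$ is bounded and $C^1$ with $E_\sC h^2=1$, then $E_\sC(h^2\log h^2)\leq1+C\bar R\,E_\sC\Gamma(h)$.
\end{lemma}

\begin{proof}
Write $S=E_\sC(h^2\log h^2)$ and $\nu=h^2\pi_\sC$.
Define $G$ by $u^\top Gu=\|\Pi u\|_2^2+n\alpha^2/\theta^2$ in the binary models, and let $G=\Pi$ in the third model.
Let $u\sim\pi_\sC$, and let $\Xi\sim\mathrm N((G/\bar R)^{1/2}u,I)$ given $u$.
With $\Ent f=E(f\log f)-Ef\log Ef$,
\begin{equation} \label{eq:chain}
S=\Ent E_\sC(h^2\mid\Xi)+E_\sC\Ent(h^2\mid\Xi).
\end{equation}
We show that the first term is at most $(1+S)/2$, and that the second is at most $C\bar R\,E_\sC\Gamma(h)$.
This proves the lemma.

{\it The first term.}
It is the relative entropy between the laws of $\Xi$ under $\nu$ and under $\pi_\sC$.
By joint convexity, it is at most $E(u-u')^\top G(u-u')/(2\bar R)$ for any coupling of $u\sim\nu$ and $u'\sim\pi_\sC$.

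Under $\pi$, the variable $\alpha-E\alpha$ is sub-Gaussian with a universal constant.
By Lemma \ref{lem:split}(ii), each $\beta_j$ with $j\in\sS$ is sub-exponential with a universal constant.
The variational formula for entropy therefore gives
\begin{equation} \label{ine:dv}
E_\nu(\alpha-E_\pi\alpha)^2\lesssim1+S, \qquad E_\nu\|\beta_\sS\|_\infty\lesssim M+S .
\end{equation}
The relative entropy of $\nu$ with respect to $\mu$ is at most $S+\bar D+1$.
Talagrand's transport inequality for the product Laplace measure \cite[Theorem 1.2]{talagrand} gives a coupling of $\beta_\sS$ under $\nu$ with a vector $\xi$ of independent standard Laplace variables such that
\[
E\sum_{j\in\sS}\chi(\beta_j-\xi_j)\lesssim S+\bar D, \qquad \chi(t)=\min\{|t|,t^2\}.
\]
For real $a$ and $b$,
\[
(a-b)^2\leq4M\chi(a-b)+8|a|(|a|-M)_++4b^2\ind(|b|>2M).
\]
Sum this over $j\in\sS$.
Using the first constraint of $\sC$, \eqref{ine:dv}, and $p\leq e^M$, we obtain
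\[
E\|\beta_\sS-\xi\|_2^2\lesssim M(S+\bar D)+\bar D(M+S)+1\lesssim\bar DM(1+S).
\]
The same estimates hold for $\pi_\sC$, with $S=0$.
Glue the two couplings along $\xi$, and use \eqref{ine:dv} for the coordinate $\alpha$.
This gives $E(u-u')^\top G(u-u')\lesssim R_*M^2(1+S)$.
For large $C_3$, the first term of \eqref{eq:chain} is thus at most $(1+S)/2$.

{\it The second term.}
Given $\Xi$, the density of $u$ is $e^{-u^\top Gu/(2\bar R)}$ times a log-concave function supported on $\sC$.
We claim that every such density satisfies
\begin{equation} \label{ine:lsi}
\Ent h^2\leq C\bar R\,E\Gamma(h).
\end{equation}
We use the localization lemma \cite[Lemma 2.5]{lovasz}.
It states that if two continuous integrable functions on $\R^m$ have positive integrals, then both have positive integrals along some segment, against the $(m-1)$th power of a nonnegative affine function.
We may assume that our density is continuous, by multiplying it by the log-concave function $\min\{1,l\,\mathrm{dist}(u,\sC^c)\}$ and letting $l\to\infty$.
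If \eqref{ine:lsi} fails, then after rescaling $h$, both $1-h^2$ and $h^2\log h^2-C\bar R\,\Gamma(h)$ have positive means.
By localization, \eqref{ine:lsi} then fails on a segment.
It is therefore enough to prove \eqref{ine:lsi} on a segment $u(t)=u_0+tz$, $t\in[0,1]$, contained in $\sC$.
The segment carries a probability density $f$ with $(-\log f)''\geq g_0/\bar R$, where $g_0=z^\top Gz$.

Let $w(t)=z^\top H(u(t))z$.
By the Cauchy--Schwarz inequality, the derivative of $h$ along the segment satisfies $h'(t)^2/w(t)\leq\Gamma(h)$.
We next show that
\begin{equation} \label{ine:w}
w\leq Cg_0+w_1, \quad\text{where } w_1\geq0 \text{ and } \int_0^1w_1(t)\,\df t\lesssim\bar R .
\end{equation}
The term $z^\top\Pi z$ is at most $g_0$.
In the probit model, $z^\top J_0z\lesssim g_0+L\bar D^2$ by the third constraint of $\sC$.
With $z_k=b_k^\top z$, the remaining terms satisfy
\begin{equation} \label{ine:logint}
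\int_0^1\frac{z_k^2}{|v_k(u(t))|+\delta_k}\,\df t\leq2|z_k|\log(1+|z_k|/\delta_k).
\end{equation}
Since $\sum_{k\in\sL}|z_k|\leq2C_2\bar D$, the indices in $\sL$ contribute $\lesssim\bar DM$.
For $k\in\sP$, write $z_k=a+c_k$, where $a$ is the increment of $\alpha/\theta$ along the segment.
The third constraint gives $\sum_k|c_k|\lesssim\sqrt{nL}\,\bar D$.
The indices with $|c_k|\leq|a|$ add at most $4na^2\leq4g_0$ to $w$.
For the others, $|z_k|\leq2|c_k|$, and \eqref{ine:logint} sums to $\lesssim\sqrt{nL}\,\bar DM$.
This proves \eqref{ine:w}.

Let $t_0$ be the median of $f$, and let $\bar F(x)=\int_x^1f$.
The criterion of Bobkov and G\"otze \cite[Theorem 5.3]{bobkov} states that the best constant $A$ in $\Ent h^2\leq A\int(h'^2/w)f$ is within universal factors of $B(w)=B_+(w)+B_-(w)$.
Here
\[
B_+(w)=\sup_{x>t_0}\ \bar F(x)\log\frac1{\bar F(x)}\int_{t_0}^x\frac{w(t)}{f(t)}\,\df t,
\]
and $B_-$ is the same quantity for the left tail.
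The functional $B$ is monotone and subadditive.
For the constant weight $g_0$, the Bakry--\'Emery criterion \cite{bgl} gives $A\leq2\bar R$, so $B(g_0)\lesssim\bar R$.
The function $-\log\bar F$ is convex on $[0,1)$ and vanishes at 0.
Hence, for $t_0\leq t\leq x$,
\[
f(t)\geq\bar F(t)\log\frac1{\bar F(t)}\gtrsim\bar F(x)\log\frac1{\bar F(x)} .
\]
The left tail is symmetric, so $B(w_1)\lesssim\int_0^1w_1\lesssim\bar R$.
Thus $B(w)\lesssim\bar R$, which proves \eqref{ine:lsi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:mixing}]
Let $\varphi\geq0$ satisfy $E\varphi\leq1$ and $\|\varphi\|_{L^4}\leq e^{\bar D}$, and put $N=E\varphi^2$.
We claim that, for a universal $C_4$,
\begin{equation} \label{ine:nash}
\cE(\varphi)\gtrsim\frac{N\log N}{\bar R} \quad\text{whenever } N\geq C_4 .
\end{equation}
By truncation, we may assume that $\varphi$ is bounded.
Take $h$ from Lemma \ref{lem:gradient}.
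If $E(\varphi-h)^2\geq N/4$, then $\cE(\varphi)\gtrsim N$.
This suffices, because $\log N\leq2\bar D\lesssim\bar R$.

Otherwise, $Eh^2\geq N/4$.
Also $E(h^2\ind_{\sC^c})\leq\|h\|_{L^4}^2\,\pi(\sC^c)^{1/2}\leq4$.
So $N'=E_\sC h^2\geq N/8$, while $E_\sC h\leq4$.
By Jensen's inequality and Lemma \ref{lem:lsi},
\[
\log\frac N{128}\leq\log\frac{N'}{(E_\sC h)^2}\leq E_\sC\Big(\frac{h^2}{N'}\log\frac{h^2}{N'}\Big)\leq1+\frac{C\bar R\,\cE(\varphi)}N .
\]
This proves \eqref{ine:nash}.

Let $\varphi_t=\omega\Mtd^t/\pi$ and $N_t=E\varphi_t^2$.
Markov operators contract $L^4$, so $\|\varphi_t\|_{L^4}\leq e^{\bar D}$ for all $t$.
Since $\Mtd$ is positive semi-definite, $N_{t+1}\leq N_t-\cE(\varphi_t)$.
As long as $N_t\geq C_4$, \eqref{ine:nash} gives
\[
\log N_{t+1}\leq\big(1-1/(C\bar R)\big)\log N_t .
\]
Thus $N_t\leq C_4$ after $\lesssim\bar R\log(2\bar D)\lesssim R_*M^3$ iterations.
By \eqref{ine:geo} and Proposition \ref{pro:gap}, a further $\lesssim R_*\log(2/\bar\epsilon)$ iterations suffice.
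\end{proof}

\subsection{Proof of Proposition \ref{pro:lower}}

Only the first two columns of $X_0$ will be nonzero.
The other coordinates of $\beta$ are then independent of the rest, and we ignore them.
Let $s=\beta_1+\beta_2$ and $\varphi=\beta_1-\beta_2$.
Each example is invariant under exchanging $\beta_1$ and $\beta_2$, so $\varphi$ is symmetric under $\pi$.
For some $s_0$ of order $n$, we will show that
\begin{equation} \label{ine:spread}
\pi(|\varphi|\leq s_0/100)\leq0.1 .
\end{equation}
This gives $\Gap(\Mtd)^{-1}\gtrsim n^2/\cE(\varphi)$.

It also bounds the mixing time.
Let $\omega$ be $\pi$ conditioned on $\{\varphi>0\}$, so that $\omega\leq2\pi$.
For the stationary chain, $E[\varphi(u_t)-\varphi(u_0)]^2\leq2t\,\cE(\varphi)$, because $1-x^t\leq t(1-x)$ on $[0,1]$.
Hence
\[
\omega\Mtd^t(\varphi\leq0)\leq0.1+4t\,\cE(\varphi)\,(100/s_0)^2 .
\]
As $\pi(\varphi\leq0)=1/2$, we get $t(\omega,1/4)\gtrsim n^2/\cE(\varphi)$.
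It remains to construct the data, verify \eqref{ine:spread}, and bound $\cE(\varphi)$.

In all the examples, $E|\beta_j|\lesssim n$ by Lemma \ref{lem:moment}.
The covariance of $u$ given $(Z,\tau)$ is at most $T$, so
\begin{equation} \label{ine:easy}
\cE(\varphi)\leq E(\tau_1+\tau_2)=2+E|\beta_1|+E|\beta_2|\lesssim n .
\end{equation}

{\it Heteroskedastic Gaussian model.}
Let $a=200/n$ and $s_0=1/(2a)$.
Half of the rows of $X_0$ are $(a,a)$ with response 1, and half are $-(a,a)$ with response $-1$.
Then $L=2na^2\leq L_0$.
Also $V\geq\ell\geq n|1-as|$, and $V=1/a$ at $(\alpha,\beta_1,\beta_2)=(0,1/a,0)$.
By \eqref{ine:energy} in dimension 3, $E|1-as|\leq1/200+3/n$.
Thus $\pi(s<s_0)\leq0.01+6/n$.
Given $(\alpha,s)$ with $s\geq s_0$, the density of $\varphi$ is proportional to $e^{-\max\{s,|\varphi|\}}$, so it is at most $1/(2s_0)$.
This proves \eqref{ine:spread}, and \eqref{ine:easy} completes this case.

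{\it Binary models.}
Let $F$ be the normal or logistic distribution function.
For $x\in\R^2$, a \emph{pair of type $x$} consists of a row $x$ of $X_0$ with response 1 and a row $-x$ with response 0.
Its likelihood is $F(x^\top\beta+\alpha/\theta)F(x^\top\beta-\alpha/\theta)$.
Let $m=n/6$, $a=2F(1)/[mF'(1)]$, and $s_0=1/(2a)$.
Take $m$ pairs of type $(a,a)$, $m'$ pairs of type $(b,0)$, and $m'$ pairs of type $(0,b)$, where $b^2=L_0/(4m')$.
All remaining pairs have type $(0,0)$.
In the probit model, $m'=1$.
In the logistic model, $m'=m$ if $L_0\geq C(\log n)^2/n$, and $m'=0$ otherwise.
Then $L\leq4ma^2+L_0/2\leq L_0$.

The function $F'/F$ is positive and decreasing.
So where $s\leq2s_0$, the log-likelihood has derivative at least $maF'(1)/F(1)=2$ in $\beta_1$, and the log-posterior has derivative at least 1.
Translating $\beta_1$ by $s_0$ gives $\pi(s<s_0)\leq e^{-s_0}$.
The marginal of $\alpha$ is even and 1-strongly log-concave, so $\pi(|\alpha|>10)\leq0.01$.

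Fix $s\geq s_0$ and $|\alpha|\leq10$.
The conditional density of $\varphi$ is proportional to $e^{-\max\{s,|\varphi|\}}$ times the likelihood of the pairs involving $b$.
This likelihood is at most 1, and it equals 1 if $m'=0$.
If $m'>0$ and $|\varphi|\leq s_0/2$, it is at least $F(bs_0/4-10)^{4m'}$.
The last quantity is at least $1/2$ for large $C$, since $bs_0\gtrsim\sqrt{Cn}$ in the probit model and $bs_0\gtrsim\sqrt C\log n$ in the logistic model.
So the conditional density of $\varphi$ is at most $2/s_0$, and \eqref{ine:spread} follows.

If $m'=0$, we conclude by \eqref{ine:easy}.
Otherwise, fix $j\in\{1,2\}$, and consider the $m'$ pairs of type $be_j$.
Let $(z_i,z_i')$ be the weights of their rows in the conditional precision matrix.
These equal 1 in the probit model, and they are the P\'olya-Gamma variables in the logistic model.
Since
\[
z_i(\alpha/\theta+b\beta_j)^2+z_i'(\alpha/\theta-b\beta_j)^2\geq2b^2\min\{z_i,z_i'\}\beta_j^2,
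\]
we have
\[
\Var(\beta_j\mid Z,\tau)\leq\frac1{2b^2\sum_i\min\{z_i,z_i'\}}\leq\frac1{2b^2m'^2}\sum_{i=1}^{m'}\Big(\frac1{z_i}+\frac1{z_i'}\Big).
\]
In the probit model, this gives $\cE(\varphi)\lesssim1/L_0$, as required.
In the logistic model, the P\'olya-Gamma Laplace transform \cite{polson} gives
\[
E(1/Z_i\mid u)=\int_0^\infty\frac{\cosh(\eta_i/2)}{\cosh\sqrt{\eta_i^2/4+t/2}}\,\df t\leq8+4|\eta_i| .
\]
For the rows in question, $E|\eta_i|\lesssim1+bn\lesssim bn$.
Therefore $\cE(\varphi)\lesssim1/b\lesssim\sqrt{n/L_0}$, and $n^2/\cE(\varphi)\gtrsim n^{3/2}L_0^{1/2}$. \qed

\end{document}
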